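\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mesh}{Mesh}
\newcommand{\CMap}{\Map_{\mathrm{SC}}}
\newcommand{\TMap}{\Map_{\mathrm{Top}}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Approximation by Contiguity Complexes]{A Short Proof of the
Approximation Theorem for Contiguity Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Mandell showed that the contiguity complexes of maps out of
finer and finer subdivisions of a finite complex recover the homotopy type
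of the mapping space. This paper gives a short proof of their theorem. We
place the simplicial maps from all the subdivisions in a single complex and
write down a homotopy equivalence between this complex and the mapping
space. One map is convex combination, the other is a partition of unity,
and both homotopies are straight lines.
\end{abstract}

\maketitle

\section{Introduction}

Topological data analysis replaces a data set by a simplicial complex $Y$
and asks for computable homotopy invariants of $Y$. Blumberg and
Mandell~\cite{BM} proposed drawing such invariants from the spaces of maps
into $Y$ from test complexes $X$, and they gave a combinatorial model for
these spaces. Call simplicial maps $f_0,\dotsc,f_k\colon X\to Y$
\emph{mutually contiguous} if $f_0(\sigma)\cup\dotsb\cup f_k(\sigma)$ is a
simplex of $Y$ whenever $\sigma$ is a simplex of $X$
(cf.~\cite[3.5]{Spanier}).

\begin{defn}
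The \emph{contiguity complex} $\CMap(X,Y)$ has a vertex for each simplicial
map $X\to Y$. Finitely many vertices span a simplex when they are mutually
contiguous.
\end{defn}

The main theorem of~\cite{BM} compares this model with the space
$\TMap(|X|,|Y|)$ of continuous maps in the compact open topology.

\begin{thm}[Blumberg--Mandell]\label{thmmain}
Let $X$ and $Y$ be simplicial complexes, with $X$ finite. Let
$X_0,X_1,\dotsc$ be successive subdivisions of $X$ whose mesh tends to
zero, and let $p_n\colon X_{n+1}\to X_n$ be simplicial approximations of
the identity of $|X|$. Form the union of the complexes $\CMap(X_n,Y)$ along
the maps $p_n^*$. Then there is a homotopy equivalence
\[
\Bigl|\,\bigcup_n \CMap(X_n,Y)\Bigr|\simeq \TMap(|X|,|Y|).
\]
\end{thm}

The only earlier proof we know is the original one \cite[\S\S5--8]{BM}. It
develops a product of simplicial complexes and an exponential law for it,
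and compares that product with the topological one. It then approximates
spheres and homotopies in the mapping space, correcting base points along
the way, to show that a map out of a telescope is a weak equivalence.
Finally, it invokes Milnor's theorem~\cite{Milnor} that the mapping space
has the homotopy type of a CW complex.

The proof given here needs none of these steps. Its starting point is that
contiguity makes sense for maps defined on \emph{different} subdivisions.
The simplicial maps $X_n\to Y$, for all $n$ at once, are then the vertices
of a single complex $N$, and we have maps
\[
\Bigl|\,\bigcup_n \CMap(X_n,Y)\Bigr|
\xleftarrow{\ |r|\ } |N| \xrightarrow{\ \Gamma\ } \TMap(|X|,|Y|).
\]
The map $r$ is assembled from deformation retractions
(Section~\ref{secredux}). The map $\Gamma$ takes a formal convex
combination of maps to the actual one, and a partition of unity gives its
homotopy inverse (Section~\ref{secproof}). Section~\ref{secextra}, which is
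not needed for the theorem, shows that the equivalence agrees with the one
in~\cite{BM} and treats based maps.

The tools are classical. The formula for $\Gamma$ on a single subdivision
comes from \cite[6.1]{BM}. The complex $N$ is the nerve of a cover of the
mapping space, and mapping to a nerve by a partition of unity is the method
of Weil~\cite{Weil}; see~\cite{BKRR} for its history and for a version for
convex covers. Milnor~\cite{Milnor} applied this method to function spaces,
using the metric topology on the target as we do, to show that they are
dominated by nerves. The retractions that make up $r$ delete dominated
vertices in the sense of Barmak and Minian~\cite{BarmakMinian}. What we add
is the choice of $N$, for which both comparisons can be read off from
supports. We do not use a nerve theorem. A different combinatorial model in
the case of based loops is studied by Lupton and Scott~\cite{LuptonScott}.

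\section{Review of Simplicial Complexes}

In this section we fix notation, state the textbook facts we use, and check
that straight line homotopies are continuous.

For a simplicial complex $L$ with vertex set $W$, let $\bR^W$ be the vector
space with basis $W$, topologized as the union of its finite dimensional
subspaces. The \emph{support} of $y\in\bR^W$ is
$\supp y=\{w\mid y_w\neq0\}$. The realization $|L|\subset\bR^W$ consists of
the points whose coordinates are non-negative and sum to $1$ and whose
support is a simplex. It is a CW complex. The Euclidean norm gives it a
metric, whose topology may be coarser. A simplicial map $f\colon L'\to L$
is a \emph{simplicial approximation} of $\phi\colon|L'|\to|L|$, or
\emph{approximates} $\phi$, if
\[
\supp |f|(x)\subset\supp\phi(x)\qquad\text{for all }x\in|L'|.
\]
We identify the realization of a subdivision of $X$ with $|X|$. Its
\emph{mesh} is the largest diameter of one of its simplices in the metric
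of $|X|$.

Apart from the Lebesgue number lemma, we use the following facts. In the
first two, $C$ is a compact Hausdorff space.

\begin{enumerate}
\item\label{factexp}
A function $Z\to\TMap(C,B)$ is continuous exactly when its adjoint
$Z\times C\to B$ is \cite[46.11]{Munkres}. If $B$ is metric, then
$\TMap(C,B)$ has the topology of the supremum metric
\cite[46.7--8]{Munkres}.

\item\label{factquot}
Product with $C$ preserves quotient maps \cite[A.17]{Hatcher}. Continuity
on $|L|\times C$ can thus be checked one simplex of $L$ at a time, and
continuity on $\bR^W\times C$ one finite dimensional subspace at a time.

\item\label{factpou}
Every open cover $\{U_\alpha\}$ of a metric space admits a locally finite
partition of unity $\{\psi_\alpha\}$ with $\psi_\alpha$ vanishing outside
$U_\alpha$ \cite[41.4, 41.7]{Munkres}.

\item\label{factunion}
Let $A=\bigcup A_n$ and $B=\bigcup B_n$ be CW complexes, written as
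increasing unions of subcomplexes. A map $A\to B$ that restricts to
homotopy equivalences $A_n\to B_n$ is a homotopy equivalence. (Compact
subsets lie in finite stages, so the map is a weak equivalence, and the
Whitehead Theorem applies \cite[A.1, 4.5]{Hatcher}.)
\end{enumerate}

Call a map $Z\to|L|$ \emph{locally finite} if it carries some neighborhood
of each point into a finite subcomplex.

\begin{lem}\label{lemline}
Let $a,b\colon Z\to|L|$ be continuous, with $b$ locally finite. If
$\supp a(z)\cup\supp b(z)$ is a simplex for every $z$, then $(1-t)a+tb$ is
a homotopy from $a$ to $b$.
\end{lem}

\begin{proof}
The formula takes values in $|L|$ by hypothesis. Continuity is local on
$Z$, so we may assume that $b$ lands in a compact subcomplex $C$. It then
suffices that $(y,c,t)\mapsto(1-t)y+tc$ be continuous as a map
$\bR^W\times C\times[0,1]\to\bR^W$, and this follows
from~(\ref{factquot}).
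\end{proof}

\section{A Reduction of Theorem~\ref{thmmain}}\label{secredux}

We now construct $N$, compare it with the union of the contiguity
complexes, and define $\Gamma$. From here on, $X$, $Y$, $X_n$, and $p_n$
are as in Theorem~\ref{thmmain}.

\begin{notn}
Write $M=\TMap(|X|,|Y|)$ and $K_n=\CMap(X_n,Y)$. For $x\in|X|$, let
$\sigma_n(x)$ be the support of $x$ as a point of $|X_n|$. For a simplicial
map $f\colon X_n\to Y$, put
\[
f[x]=f(\sigma_n(x))=\supp|f|(x).
\]
Thus $f$ approximates $\phi\in M$ exactly when $f[x]\subset\supp\phi(x)$
for all $x$.
\end{notn}

The hypothesis on $p_n$ says that
$p_n(\sigma_{n+1}(x))\subset\sigma_n(x)$. Taking $x$ to be a vertex of
$X_n$ shows that $p_n$ is onto on vertices. So $p_n^*$ embeds $K_n$ in
$K_{n+1}$, and we can form $K=\bigcup K_n$. The same hypothesis gives
\begin{equation}\label{eqshrink}
(f\circ p_n)[x]\subset f[x].
\end{equation}

\begin{defn}
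The vertex set of $N$ is the disjoint union over $n$ of the sets of
simplicial maps $X_n\to Y$; we call $n$ the \emph{level} of such a vertex.
A non-empty finite set $F$ of vertices is a simplex of $N$ if
$\bigcup_{f\in F}f[x]$ is a simplex of $Y$ for every $x\in|X|$.
\end{defn}

Every simplex of $X_n$ is $\sigma_n(x)$ for some $x$, so the full
subcomplex of $N$ on the vertices of level $n$ is $K_n$. Although $f$ and
$f\circ p_n$ are the same vertex of $K$, they are different vertices of
$N$. Let $r$ send each vertex of $N$ to the vertex of $K$ that it
represents.

\begin{prop}\label{propr}
The map $r\colon N\to K$ is simplicial, and $|r|$ is a homotopy
equivalence.
\end{prop}

\begin{proof}
Let $N_n\subset N$ be the full subcomplex on the vertices of level at most
$n$. On $N_n$, the map $r$ is given by
\[
r_n\colon N_n\to K_n,\qquad
r_n(f)=f\circ p_m\circ\dotsb\circ p_{n-1}\quad\text{for $f$ of level $m$},
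\]
with $r_n(f)=f$ when $m=n$. By~\eqref{eqshrink}, $r_n(f)[x]\subset f[x]$.
So if $F$ is a simplex of $N_n$, then so is $F\cup r_n(F)$. It follows that
$r_n$ is simplicial and that $(1-t)z+t|r_n|(z)$, which is continuous
by~(\ref{factquot}), is a deformation retraction of $|N_n|$ onto $|K_n|$.
Now apply~(\ref{factunion}).
\end{proof}

\begin{cons}
For $z=\sum z_f\,f$ in $|N|$ and $x\in|X|$, define
\[
\Gamma(z)(x)=\sum_f z_f\,|f|(x).
\]
All the terms have non-negative coordinates, so
\begin{equation}\label{eqsupp}
\supp\Gamma(z)(x)=\bigcup_{f\in\supp z}f[x].
\end{equation}
This is a simplex of $Y$ by the definition of $N$, and therefore
$\Gamma(z)(x)\in|Y|$. The formula is continuous on $|F|\times|X|$ for each
simplex $F$ of $N$. By (\ref{factexp}) and~(\ref{factquot}), it defines a
continuous map $\Gamma\colon|N|\to M$.
\end{cons}

By Proposition~\ref{propr}, Theorem~\ref{thmmain} follows from the next
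statement.

\begin{thm}\label{thmgamma}
The map $\Gamma\colon|N|\to M$ is a homotopy equivalence.
\end{thm}

\section{The Proof of Theorem~\ref{thmgamma}}\label{secproof}

The inverse of $\Gamma$ sends a map to a weighted average of its simplicial
approximations. Such averages exist because
\begin{equation}\label{eqcommon}
\text{finitely many approximations of one map $\phi$ span a simplex of $N$.}
\end{equation}
Indeed, the sets $f[x]$ all lie in the simplex $\supp\phi(x)$.

To choose the weights, we use the metric
$d(\phi,\phi')=\sup_x\|\phi(x)-\phi'(x)\|$ on $M$. By~(\ref{factexp}), sets
that are open for $d$ are open in $M$. The usual proof of the Simplicial
Approximation Theorem, run with closed stars, gives the following.

\begin{lem}\label{lemstable}
For each $\phi\in M$, some vertex $f$ of $N$ approximates every map in some
$d$-neighborhood of $\phi$.
\end{lem}

\begin{proof}
The open sets $\{x\mid\phi(x)_w>0\}$, for $w$ a vertex of $Y$, cover $|X|$.
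Choose $n$ so that $2\mesh(X_n)$ is less than a Lebesgue number of this
cover. For a vertex $v$ of $X_n$, let $C_v$ be the union of the closed
simplices of $X_n$ containing $v$. Its diameter is at most $2\mesh(X_n)$,
so there is a vertex $f(v)$ of $Y$ with $\phi(x)_{f(v)}>0$ on $C_v$. The
sets $C_v$ are compact and finite in number, so there is an $\epsilon>0$
with $\phi(x)_{f(v)}\geq\epsilon$ for all $v$ and all $x\in C_v$.

Suppose $d(\phi,\phi')<\epsilon$. If $v\in\sigma_n(x)$, then $x\in C_v$,
and so $\phi'(x)_{f(v)}>0$. Hence $f(\sigma_n(x))\subset\supp\phi'(x)$ for
all $x$. This shows both that $f$ is simplicial and that it approximates
$\phi'$.
\end{proof}

\begin{cons}
For each vertex $f$ of $N$, let $U_f$ be the $d$-interior of the set of
maps that $f$ approximates. These sets cover $M$ by Lemma~\ref{lemstable}.
Use~(\ref{factpou}) to choose a partition of unity $\{\psi_f\}$ for this
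cover of the metric space $(M,d)$; it is continuous and locally finite for
the compact open topology as well. Define
\[
\Psi(\phi)=\sum_f\psi_f(\phi)\,f.
\]
Every vertex in $\supp\Psi(\phi)$ approximates $\phi$, so
$\Psi(\phi)\in|N|$ by~\eqref{eqcommon}. Near any point of $M$ the sum is
finite, so $\Psi\colon M\to|N|$ is continuous and locally finite.
\end{cons}

\begin{proof}[Proof of Theorem~\ref{thmgamma}]
Let $z\in|N|$. The vertices in $\supp z$ approximate $\Gamma(z)$
by~\eqref{eqsupp}, and the vertices in $\supp\Psi\Gamma(z)$ approximate
$\Gamma(z)$ by the construction of $\Psi$. By~\eqref{eqcommon}, together
they span a simplex. Since $\Psi\Gamma$ is locally finite,
Lemma~\ref{lemline} shows that it is homotopic to the identity of $|N|$.

Let $\phi\in M$. The vertices in $\supp\Psi(\phi)$ approximate $\phi$, so
\eqref{eqsupp} gives
\[
\supp\bigl(\Gamma\Psi(\phi)(x)\bigr)\subset\supp\phi(x)
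\qquad\text{for all }x\in|X|.
\]
Consider the maps $M\times|X|\to|Y|$ given by $a(\phi,x)=\phi(x)$ and
$b(\phi,x)=\Gamma\Psi(\phi)(x)$. Both are continuous by~(\ref{factexp}).
The map $b$ is locally finite because $\Psi$ is locally finite and each
$|f|$ lands in a finite subcomplex. Lemma~\ref{lemline} gives a homotopy
from $a$ to $b$, whose adjoint is a homotopy from the identity of $M$ to
$\Gamma\Psi$.
\end{proof}

This completes the proof of Theorem~\ref{thmmain}.

\section{The Telescope and Based Maps}\label{secextra}

We record two consequences of the proof. The first concerns the particular
map used in \cite[\S7]{BM}. Let $T$ be the mapping telescope of
$|K_0|\to|K_1|\to\dotsb$. That map, $\Phi\colon T\to M$, is given on
$|K_n|\times[0,1]$ by
\[
\Phi(z,t)(x)=\Gamma(z)\bigl((1-t)x+t|p_n|(x)\bigr),
\]
where $z$ is placed at level $n$ of $N$.

\begin{prop}
The map $\Phi$ is a homotopy equivalence.
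\end{prop}

\begin{proof}
Define $j\colon T\to|N|$ on $|K_n|\times[0,1]$ by
$j(z,t)=(1-t)z+t|r_{n+1}|(z)$. The points $x$ and $|p_n|(x)$ lie in a
common simplex of $X_n$, on which $\Gamma(z)$ is affine, so
$\Phi=\Gamma\circ j$. The composite $|r|\circ j$ is the projection
$T\to|K|$, which is a homotopy equivalence by~(\ref{factunion}). Since
$|r|$ and $\Gamma$ are homotopy equivalences, so are $j$ and $\Phi$.
\end{proof}

The second consequence concerns based maps, which are the ones used in the
computations of \cite[\S9]{BM}. Fix base vertices $x_0$ of $X$ and $y_0$ of
$Y$. Let $M_*\subset M$ be the subspace of based maps, and let
$K_{n*}\subset K_n$ be the full subcomplex on the based maps.

\begin{prop}
The realization of $\bigcup_n K_{n*}$ is homotopy equivalent to $M_*$.
\end{prop}

\begin{proof}
Let $N_*\subset N$ be the full subcomplex on the based maps. Each $p_n$
fixes $x_0$, so the proof of Proposition~\ref{propr} applies to
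$N_*\to\bigcup K_{n*}$. A convex combination of based maps is based. So is
any approximation $f$ of a based map, because $f[x_0]\subset\{y_0\}$. Hence
$\Gamma$, $\Psi$, and the two homotopies restrict to $|N_*|$ and $M_*$.
\end{proof}

\section{Conclusions}

The approximation theorem rests on two properties of supports: refining a
simplicial map shrinks them~\eqref{eqshrink}, and taking a convex
combination forms their union~\eqref{eqsupp}. These properties keep every
straight line in the proof inside a simplex. The resulting equivalence from
the mapping space to the union of the contiguity complexes is explicit: it
is $|r|\circ\Psi$, which sends a continuous map to an average of its
simplicial approximations. That $\TMap(|X|,|Y|)$ has the homotopy type of a
CW complex is a consequence of the argument and is not assumed in it.

\begin{thebibliography}{9}

\bibitem{BarmakMinian}
J.~A. Barmak and E.~G. Minian,
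\emph{Strong homotopy types, nerves and collapses},
Discrete Comput. Geom. \textbf{47} (2012), 301--328.

\bibitem{BKRR}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle,
\emph{A unified view on the functorial nerve theorem and its variations},
Expo. Math. \textbf{41} (2023); arXiv:2203.03571.

\bibitem{BM}
A.~J. Blumberg and M.~A. Mandell,
\emph{Quantitative homotopy theory in topological data analysis},
Found. Comput. Math. \textbf{13} (2013), 885--911; arXiv:1309.6628.
Numbering refers to the arXiv version.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{LuptonScott}
G.~Lupton and J.~Scott,
\emph{The simplicial loop space of a simplicial complex},
arXiv:2504.11223.

\bibitem{Milnor}
J.~Milnor,
\emph{On spaces having the homotopy type of a CW-complex},
Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem{Munkres}
J.~R. Munkres, \emph{Topology}, second edition, Prentice Hall, 2000.

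\bibitem{Spanier}
E.~H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Weil}
A.~Weil, \emph{Sur les th\'eor\`emes de de Rham},
Comment. Math. Helv. \textbf{26} (1952), 119--145.

\end{thebibliography}

\end{document}
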